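# Input Convex Neural Networks of Bounded Depth Are Not Universal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Input convex neural networks approximate every Lipschitz convex function if their depth may grow. This paper shows that in every dimension $d\ge2$ no fixed depth suffices, whatever the width, the weights and the convex non-decreasing activation functions. The depth needed for accuracy $\varepsilon$ is at least of order $\varepsilon^{-(d-1)/2}$, while order $\varepsilon^{-d/2}$ suffices with one neuron per layer. For convex networks whose neurons take the maximum of two inputs, the depth needed for small $\varepsilon$ is $\Theta(d\log(1/\varepsilon))$. As a consequence, three-dimensional polytopes have unbounded depth complexity. The proofs build on the connection between mixtures of menus and indecomposable convex bodies developed by Lahr and Niemeyer (2024).

**Keywords:** Input Convex Neural Networks, Universal Approximation, Depth Lower Bounds, Extreme Points, Indecomposable Convex Bodies

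## 1. Introduction

A neural network with one sufficiently wide hidden layer can approximate any continuous function on a compact set (Leshno et al., 1993). In optimal transport and control, however, the approximating function must often be convex. The standard way to ensure this is the input convex neural network (ICNN) of Amos, Xu and Kolter (2017), which has non-negative weights between layers and convex non-decreasing activations. Chen, Shi and Zhang (2019) proved that ICNNs approximate every Lipschitz convex function. Their construction spends one layer on each affine piece, so its depth diverges as the error vanishes. This leaves a basic question: is there, in each dimension, a depth at which sufficiently wide ICNNs are universal?

This paper shows that the answer is no in every dimension $d\ge2$. Most convex functions are not limits of networks of bounded depth (Theorem 1). The worst-case error of depth-$k$ ICNNs of unlimited width is at least of order $k^{-2/(d-1)}$, and one neuron per layer already achieves order $k^{-2/d}$ (Theorem 2). If each neuron may take the maximum of two inputs, the error falls exponentially in $k/d$, but no faster (Theorem 3).

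To my knowledge, earlier unbounded depth lower bounds in fixed dimension concern only exact representation (Valerdi, 2024; Bakaev et al., 2025a). They do not address the limits of increasingly wide networks. For networks with maximum gates and $d=2$, even the exact question was open, and Corollary 2 settles it.

The idea comes from the study of multi-dimensional screening by Lahr and Niemeyer (2024). They identify mechanisms with convex menus, so that mixing mechanisms becomes Minkowski addition. With one-dimensional types, all mechanisms are mixtures of simple ones. With multi-dimensional types, splitting menu items and moving them into general position creates simplicial faces, and the resulting menus cannot be obtained by mixing. A wide layer with non-negative weights is a mixing operation. I therefore split each item of a fine menu into a small simplex and show that a network must spend depth to produce these simplices, even approximately.

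**Structure of the Paper.** Sections 2 and 3 fix the notation and the model. Section 4 states the main results, and Section 5 applies them. Section 6 presents the lemmas behind the proofs. Section 7 reviews earlier work, and Section 8 concludes. All proofs are in Appendix A.

## 2. Notation and Mathematical Definitions

Let $|\cdot|$ be the Euclidean norm and $B$ the closed unit ball of $\mathbb R^d$. For a function $u$, write $u_+=\max\{u,0\}$, $\|u\|_D=\sup_D|u|$ and $\|u\|=\|u\|_B$. The letters $c$ and $C$ denote positive absolute constants that may change between statements.

A set is **$\eta$-separated** if its points have pairwise distances at least $\eta$. By comparing volumes, an $\eta$-separated subset of a ball of radius $R$ has at most $(1+2R/\eta)^d$ points. A maximal one has at least $(R/\eta)^d$ points.

The **support function** of a polytope $P$ is $h_P(x)=\max_{a\in P}a\cdot x$. A polytope is **indecomposable** if its only Minkowski summands are translates of its non-negative multiples. A property holds for **most** elements of a complete metric space if it holds on a dense $G_\delta$.

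## 3. Model and Preliminaries

**Networks.** Let $\mathcal I_0=\mathcal M_0$ be the set of affine functions on $\mathbb R^d$. Define
$$
\mathcal I_{k+1}=\Big\{g_0+\sum_{j=1}^n(g_j)_+ : n\ge0,\ g_j\in\mathcal I_k\Big\},\qquad
\mathcal M_{k+1}=\Big\{\sum_{j=1}^n\max\{g_j,h_j\} : n\ge1,\ g_j,h_j\in\mathcal M_k\Big\}.
$$
The class $\mathcal I_k$ consists of the **ICNNs of depth $k$** with ReLU activation and arbitrary skip connections. The class $\mathcal M_k$ consists of the **convex maxout networks of depth $k$**. Neither the width nor the weights are bounded. Other activations are treated in Section 5.1.

Both classes are convex cones of convex functions. They increase with $k$ and are preserved by affine substitutions of the input. Moreover, $\mathcal I_k\subseteq\mathcal M_k$.

**Approximation Error.** Let $\mathcal C$ be the complete metric space of convex 1-Lipschitz functions on $B$, with the uniform distance. For a class of functions $\mathcal G$, put
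$$
\operatorname{dist}(f,\mathcal G)=\inf_{g\in\mathcal G}\|f-g\|,\qquad \operatorname{err}(\mathcal G)=\sup_{f\in\mathcal C}\operatorname{dist}(f,\mathcal G).
$$
The class is **universal** if $\operatorname{err}(\mathcal G)=0$.

**Menus.** The function $x\mapsto\max_i(a_i\cdot x-t_i)$ is the indirect utility of a buyer of type $x$ who chooses among allocations $a_i$ at prices $t_i$. It equals $h_P(x,-1)$ for the **menu** $P=\operatorname{conv}\{(a_i,t_i)\}$. Sums of functions correspond to Minkowski sums of menus, and maxima correspond to convex hulls of unions.

## 4. Main Results

If $d=1$, every convex piecewise affine function with finitely many pieces is an affine function plus a non-negative combination of hinges $(x-t)_+$. Hence $\mathcal I_1$ is universal. The first result shows that this fails at every depth in higher dimensions.

**Theorem 1.** *Let $d\ge2$. No class $\mathcal I_k$ or $\mathcal M_k$ is universal. In fact, most $f\in\mathcal C$ lie outside the $L^1(B)$-closure of $\mathcal M_k$ for every $k$.*

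The next two results quantify the error.

**Theorem 2.** *For all $d\ge2$ and $k\ge1$,*
$$
c\,d^{-6}\,k^{-2/(d-1)}\ \le\ \operatorname{err}(\mathcal I_k)\ \le\ 9\,k^{-2/d}.
$$

Thus accuracy $\varepsilon$ requires depth at least $(c\,d^{-6}/\varepsilon)^{(d-1)/2}$. In particular, an accuracy that is only polynomially small in $d$ requires exponentially many layers, however wide they are.

**Theorem 3.** *For all $d\ge2$ and $k\ge1$,*
$$
\frac cd\,2^{-Ck/d}\ \le\ \operatorname{err}(\mathcal M_k)\ \le\ 9\cdot2^{-2k/d}.
$$

For $\varepsilon\le(c/d)^2$, the least depth at which convex maxout networks reach accuracy $\varepsilon$ is therefore $\Theta(d\log(1/\varepsilon))$, with absolute implied constants. In both theorems the upper bound follows from classical polyhedral approximation. The lower bounds are the contribution.

### 4.1. Additional Results

The lower bound for ICNNs persists for smooth, strongly convex targets. Their gradients are bi-Lipschitz optimal transport maps, and learning transport maps is a leading use of ICNNs (Makkuva et al., 2020).

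**Theorem 4.** *For each $d\ge2$ there are $\alpha,\beta,\gamma>0$ with the following property. For every $k\ge1$, some smooth function $f$ with $\alpha I\preceq\nabla^2f\preceq\beta I$ satisfies $\operatorname{dist}(f,\mathcal I_k)\ge\gamma\,k^{-2/(d-1)}$.*

## 5. Applications

### 5.1. General Activations and Pooling

In a general ICNN, a neuron receives an affine function of the input plus a non-negative combination of neurons from earlier layers. It then applies a convex non-decreasing function $\psi:\mathbb R\to\mathbb R$, which may differ across neurons. The output of the network is an affine function plus a non-negative combination of neurons. A **pooling neuron of rank $p$** receives $p$ such inputs and returns their maximum or their log-sum-exp.

**Corollary 1.** *The lower bounds in Theorems 2 and 4 hold for general ICNNs with $k$ layers. If pooling neurons of rank at most $p$, where $p\ge2$, are also allowed, the lower bound in Theorem 3 holds with $k\lceil\log_2p\rceil$ in place of $k$.*

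### 5.2. The Depth of Polytopes

Points have depth zero. A polytope has **depth** at most $k+1$ if it is a Minkowski sum of polytopes $\operatorname{conv}(P_j\cup Q_j)$, where all $P_j$ and $Q_j$ have depth at most $k$. This hierarchy arises in the study of ReLU networks (Hertrich et al., 2021). Valerdi (2024) showed that depth is bounded in the plane and unbounded in dimensions four and higher. The next result settles dimension three, with the optimal order of growth.

**Corollary 2.** *The largest depth of a polytope in $\mathbb R^3$ with at most $N$ vertices is $\Theta(\log N)$.*

### 5.3. Screening by Binary Questions

A **protocol with $k$ questions** is a finite tree of public chance moves and binary choices by a buyer, with at most $k$ choices on each path. Each leaf specifies an allocation and a payment. With one good, a randomly posted price uses one question and approximates any indirect utility function that vanishes at zero. With two goods, no bounded number of questions suffices.

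**Corollary 3.** *For an additive buyer with values in $[0,1]^2$, there is an incentive-compatible and individually rational mechanism whose indirect utility has uniform distance at least $c\,2^{-Ck}$ from that of every protocol with $k$ questions, for every $k$.*

## 6. Technical Results

From now on $d\ge2$. The upper bounds rest on the following form of the estimate of Dudley (1974) and Bronshtein and Ivanov (1975).

**Lemma 1.** *Every $f\in\mathcal C$ is within $9N^{-2/d}$ of a maximum of at most $N$ affine functions.*

### 6.1. A Linear Test for Simplices

Fix unit vectors $v_0,\dots,v_d$ with $v_i\cdot v_j=-1/d$ for $i\ne j$. They sum to zero. Put
$$
T(x)=\max_iv_i\cdot x,\qquad \Delta=\operatorname{conv}\{-v_0,\dots,-v_d\}=\{T\le1/d\}.
$$
Then $0\le T(x)\le|x|$ and $\frac1dB\subseteq\Delta\subseteq B$. The simplex $\Delta$ is the union of the simplices $\Delta_i=\operatorname{conv}(\{0\}\cup\{-v_j:j\ne i\})$. On $\Delta_i$ one has $T(x)=v_i\cdot x$, and the centroid of $\Delta_i$ is $y_i=v_i/(d+1)$.

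For a function $g$, let $\bar g$ be the affine function that agrees with $g$ at the vertices of $\Delta$. Define
$$
\sigma(g)=\bar g(0)-g(0),\qquad e_i(g)=\frac{g(0)+\sum_{j\ne i}g(-v_j)}{d+1}-g(y_i).
$$
These functionals are linear, vanish on affine functions, and are non-negative on convex functions. If $g$ is convex, then $\bar g-g$ is concave and non-negative on $\Delta$. The next lemma shows that $\sigma(g)$ controls this difference on the ball
$$
B_0=\rho B,\qquad\rho=\frac1{16d}.
$$

**Lemma 2.** *Let $G\ge0$ be concave on $\Delta$ and let $x\in B_0$. Then $\frac{15}{16}G(0)\le G(x)\le\frac{17}{16}G(0)$. Every supergradient of $G$ at $x$ has norm at most $2d\,G(0)$.*

The function $T$ is the support function of a simplex, and simplices are indecomposable. A version of this fact that tolerates errors is provided by the linear functional
$$
L(g)=\sigma(g)-2(d+1)^3\sum_{i=0}^de_i(g).
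$$
It has positive coefficients only at $y_0,\dots,y_d$, and its coefficients sum to zero. Thus
$$
L(T)=1/d,\qquad |L(u)|\le4(d+1)^4\|u\|_\Delta. \tag{1}
$$
A convex function with $L(g)>0$ is close on $\Delta$ to a multiple of $T$ plus an affine function. It therefore inherits two properties of $T$.

**Lemma 3.** *Let $g:\mathbb R^d\to\mathbb R$ be convex with $L(g)>0$.*

1. *If $|w|=1$ and $v_i\cdot w\le0$, then $g$ is not affine on the segment $[y_i,y_i+2w]$.*
2. *There is an open ball of radius $L(g)/2$ such that, for each $p$ in this ball, $g(x)-p\cdot x$ attains its minimum over $\mathbb R^d$, and does so only in the interior of $\Delta$.*

### 6.2. Counting Simplices

Given an integer $N\ge1$, put $\delta=\rho/(5N^{1/d})$. Since $(\rho-\delta)/(4\delta)\ge N^{1/d}$, there is a $4\delta$-separated set $Z\subseteq(\rho-\delta)B$ of $N$ points, called **sites**. For $z\in Z$ and $Y\subseteq Z$, define
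$$
L_z(g)=L\big(g(z+\delta\,\cdot)\big),\qquad\Phi_Y(g)=\sum_{z\in Y}L_z(g)_+.
$$
The functional $\Phi_Y$ measures the total size of the approximate simplices at the sites in $Y$. It is subadditive, so the sums in a wide layer create no excess. The next lemma limits what a ReLU can create.

**Lemma 4.** *Let $g:\mathbb R^d\to\mathbb R$ be convex and let $Y\subseteq Z$.*

1. *$\Phi_Y(g)\le4d\delta\,|Y|^{1-1/d}\,\sigma(g)$.*
2. *Let $Y'$ be the set of $z\in Y$ with $g(z+\delta y_i)>0$ for all $i$. Then $\Phi_Y(g_+)\le\Phi_{Y'}(g)+4d\delta(d+1)\,\sigma(g_+)$.*

To iterate part 2, one must control $\sigma(g)$, which can exceed $\sigma(g_+)$. Losing a constant factor per layer would give only a logarithmic bound on depth. The proof of the next lemma avoids this loss by evaluating $\bar g-g$ only at sites that the ReLU leaves unchanged.

**Lemma 5.** *Let $k\ge1$ and $0<\theta\le1$. Suppose $g\in\mathcal I_k$ satisfies $\sigma(g)\le2$ and $L_z(g)\ge\theta\delta^2$ for all $z\in Z$. Then*
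$$
N\le(1760\,d^2/\theta)^4\,\big((d+1)k\big)^{d/(d-1)}.
$$

### 6.3. Maxout Layers and General Position

Lemma 4 uses the convexity of the set $\{g\le0\}$. The set $\{g\le h\}$ need not be convex, so maximum gates require another argument. Here a constant loss per layer is affordable. Define the normalized class
$$
\mathcal F_k=\{g\in\mathcal M_k: g\le0\text{ on }\Delta,\ g(0)\ge-1\}.
$$
After this normalization, a layer of any width is a mixture.

**Lemma 6.** *On $B_0$, each element of $\mathcal F_{k+1}$ equals a convex combination of functions $\max\{g,h\}$ with $g,h\in2\mathcal F_k$.*

It remains to find a measure of complexity that mixing does not increase and that a maximum increases by only a constant factor. For large $d$, Rademacher complexity serves. In the plane, I use a seminorm built on a tree of discs in general position at every scale. A line meets at most two children of any disc, whereas a convex function can bend in all of them.

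**Lemma 7.** *Let $d=2$. There is a convex 1-Lipschitz function $f^*:\mathbb R^2\to\mathbb R$, with $|x|\le f^*(x)\le\max\{|x|,\rho\}$, such that $\operatorname{dist}(f^*,\mathcal M_k)\ge c\,2^{-Ck}$ for all $k\ge0$.*

## 7. Related Literature

The closest work is that of Valerdi (2024) and Bakaev et al. (2025a,b). Valerdi uses indecomposability to prove that cyclic polytopes in dimension at least four have unbounded depth. Bakaev et al. (2025a) show that an ICNN needs depth linear in $n$ to compute the maximum of $n$ numbers. Using isoperimetry in triangulations, they also construct shallow ReLU networks of size $O(k^2)$ that no ICNN of depth $k$ simulates. The use of rigid faces to bound exact depth is due to these papers. Bakaev et al. (2025b) study approximation and show that simplices admit only trivial approximations of small depth. Since the exact depth of a simplex is logarithmic in its dimension, this leaves room for a universal depth in each dimension.

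The present results go further in three ways. They exclude approximation at every depth in fixed dimension. They give a lower bound on ICNN depth that is polynomial in $1/\varepsilon$ and exponential in $d$, for all convex non-decreasing activations. They also determine the order of the depth needed with maximum gates.

Indecomposable convex bodies go back to Gale (1954), and Shephard (1964) connected them to approximation by Minkowski sums. Johansen (1974) and Bronshtein (1978) proved that extremal convex functions of several variables are dense. Lahr and Niemeyer (2024) prove the corresponding denseness for screening mechanisms. From their paper I take the view of sums as mixtures of menus and the devices of splitting items and general position. They do not consider networks.

Several tools are standard. The volume comparison in Lemma 4 is the one behind Alexandrov's maximum principle. Bounding Rademacher complexity layer by layer follows Bartlett and Mendelson (2002). The seminorm in Lemma 7 resembles the sums of local affine approximation errors in Dorronsoro (1985). Its stability under absolute values is analogous to a theorem of Savaré (1996) on functions of bounded Hessian.

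## 8. Conclusion

With two or more inputs, width cannot substitute for depth in the convex architectures studied here. For maximum gates, the required depth is determined up to an absolute constant. For ICNNs it is polynomial in $1/\varepsilon$. I have not determined the exact exponent, which lies between $(d-1)/2$ and $d/2$. The factor $d^{-6}$ in Theorem 2 has not been optimized.

## Appendix A. Proofs

The lemmas are proved in Section A.3, independently of the theorems.

### A.1. Proofs for Section 4

**Proof of Theorem 1.** Let $\mathcal E_k$ be the closed set of those $f\in\mathcal C$ that are uniform limits on $\frac12B$ of elements of $\mathcal M_k$. I show that it has empty interior.

Fix $f\in\mathcal C$, a supporting affine function $\ell$ of $f$ at $0$, and $t\in(0,1)$. The function $\max\{f,\ell+t\}$ is affine on $aB$ for some $a\in(0,\frac12]$. Define
$$
f_t(x)=(1-t)\max\{f(x),\ell(x)+t\}+t\,a\,f^*(x_1/a,x_2/a).
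$$
Then $f_t\in\mathcal C$, and $f_t\to f$ uniformly as $t\to0$. Suppose $f_t\in\mathcal E_k$. Restrict the approximating networks to the first two coordinates, subtract the affine part on $aB$, and rescale. This gives $\operatorname{dist}(f^*,\mathcal M_k)=0$ in the plane, contrary to Lemma 7.

By Baire's theorem, most $f$ lie in no $\mathcal E_k$. Finally, a sequence of convex functions that converges to $f$ in $L^1(B)$ has a subsequence converging almost everywhere. That subsequence converges uniformly on $\frac12B$, since pointwise convergence of convex functions on a dense subset of an open convex set implies locally uniform convergence (Rockafellar, 1970, Theorem 10.8). ∎

**Proof of Theorem 2.** Since $\max\{g,\ell\}=\ell+(g-\ell)_+$, a maximum of $k$ affine functions lies in $\mathcal I_k$. Lemma 1 gives the upper bound.

For the lower bound, let $N$ be the least integer exceeding $(1760d^2)^4((d+1)k)^{d/(d-1)}$, and take $\delta$ and $Z$ as in Section 6.2. Define
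$$
p_z(x)=z\cdot x-\tfrac12|z|^2+\delta T(x-z)=\tfrac12|x|^2-\tfrac12|x-z|^2+\delta T(x-z).
$$
The term with $T$ splits the menu item with allocation $z$ into $d+1$ items with allocations $z+\delta v_i$. These have norm at most $\rho$, so $f=\rho^{-1}\max_{z\in Z}p_z$ belongs to $\mathcal C$.

Suppose $|x-z|\le\delta$. Then $p_z(x)-\frac12|x|^2\ge-\frac12\delta^2$. Any other site $z'$ has $|x-z'|\ge3\delta$, so $p_{z'}(x)-\frac12|x|^2\le-\frac32\delta^2$. Hence $f=p_z/\rho$ on $z+\delta B$, and $L_z(f)=\delta^2/(d\rho)=16\delta^2$.

If $g\in\mathcal I_k$ and $\|g-f\|\le\delta^2/(d+1)^4$, then (1) gives $L_z(g)\ge12\delta^2$ for all $z\in Z$. Also $\sigma(g)\le\sigma(f)+2\|g-f\|\le2$. This contradicts Lemma 5 with $\theta=1$. Therefore
$$
\operatorname{dist}(f,\mathcal I_k)\ge\frac{\delta^2}{(d+1)^4}=\frac{N^{-2/d}}{6400\,d^2(d+1)^4}.
$$
The quantities $(2(1760d^2)^4)^{2/d}$ and $(d+1)^{2/(d-1)}$ are bounded over $d\ge2$. Thus $N^{2/d}\le Ck^{2/(d-1)}$, and the claim follows. ∎

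**Proof of Theorem 3.** A maximum of $2^k$ affine functions lies in $\mathcal M_k$, so Lemma 1 gives the upper bound. For $d\le7$, the lower bound follows from Lemma 7 by taking the target $f^*(x_1,x_2)$ and restricting networks to the first two coordinates.

Let $d\ge8$. Put $t=(\rho\,4^{-k}/64)^{4/d}<1$, and choose a $t\rho$-separated set $\{x_1,\dots,x_N\}\subseteq B_0$ with $N\ge t^{-d}$. For independent uniform signs $\xi_i$, define
$$
R(\mathcal G)=\mathbb E\sup_{g\in\mathcal G}\frac1N\sum_{i=1}^N\xi_ig(x_i).
$$
This quantity is unchanged by taking convex hulls or replacing $\mathcal G$ by $-\mathcal G$. By the contraction lemma, it does not increase when all elements of $\mathcal G$ are composed with a fixed 1-Lipschitz function (Shalev-Shwartz and Ben-David, 2014, Lemma 26.9).

Since $\max\{g,h\}=\frac12(g+h)+\frac12|g-h|$, taking pairwise maxima at most doubles $R$. Lemma 6 therefore gives $R(\mathcal F_{k+1})\le4R(\mathcal F_k)$. An element of $\mathcal F_0$ has intercept in $[-1,0]$ and slope of norm at most $d$. By Cauchy–Schwarz, $R(\mathcal F_0)\le(1+d\rho)/\sqrt N$. Using $t^{d/4}\le t^2$, one obtains
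$$
R(\mathcal F_k)\le2\cdot4^kt^{d/2}\le\rho t^2/32. \tag{2}
$$

For each sign vector $\xi$, let
$$
f_\xi(x)=\rho^{-1}\max_i\big(x_i\cdot x-\tfrac12|x_i|^2+\tfrac14\xi_it^2\rho^2\big).
$$
Then $f_\xi\in\mathcal C$ and $\|f_\xi\|\le1+\rho$. By separation, $f_\xi(x_i)=|x_i|^2/(2\rho)+\xi_i\rho t^2/4$.

Suppose $\operatorname{err}(\mathcal M_k)<\varepsilon\le\frac12$. Choose $g_\xi\in\mathcal M_k$ within $\varepsilon$ of $f_\xi$. Then $(g_\xi-2)/4\in\mathcal F_k$, so $4R(\mathcal F_k)\ge\rho t^2/4-\varepsilon$. By (2), $\varepsilon\ge\rho t^2/8$. Consequently,
$$
\operatorname{err}(\mathcal M_k)\ge\frac{\rho t^2}8=\frac{(1024d)^{-8/d}}{128d}\,2^{-16k/d}\ge\frac cd\,2^{-16k/d}.\qquad∎
$$

**Proof of Theorem 4.** Let $N$ be the least integer that violates the bound in Lemma 5 for $\theta=1/(2d)$. Extend $Z$ to a maximal $4\delta$-separated set $Z'\subset\mathbb R^d$. Put $Q(x)=\frac12|x|^2$ and $h=\max_{z\in Z'}p_z$, with $p_z$ as above. Then $-8\delta^2\le h-Q\le\frac12\delta^2$. As before, $L_z(h)=\delta^2/d$ for $z\in Z$.

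Let $p$ be a subgradient of $h$ at $x$. A step of length $\delta$ in direction $p-x$ increases $h-Q$ by at least $\delta|p-x|-\frac12\delta^2$. Hence $|p-x|\le9\delta$, and $h-Q$ is $9\delta$-Lipschitz.

Put $t=1/(144d(d+1)^4)$. Rescale a fixed smooth probability density supported in $B$ to a density $\chi$ supported in $t\delta B$, and define
$$
f=Q+(1-t)\,(h-Q)*\chi.
$$
Then $\nabla^2f=tI+(1-t)\nabla^2(h*\chi)\succeq tI$. The operator norm of $\nabla^2f$ is at most $1+9\delta\int|\nabla\chi|$, which depends only on $d$. Moreover, $|f-h|\le17t\delta^2$.

If $g\in\mathcal I_k$ and $\|g-f\|\le t\delta^2$, then (1) gives $L_z(g)\ge\delta^2/d-72(d+1)^4t\delta^2=\delta^2/(2d)$. Also $\sigma(g)\le\frac12+2\|g-Q\|\le2$. This contradicts Lemma 5. Hence $\operatorname{dist}(f,\mathcal I_k)\ge t\delta^2\ge\gamma k^{-2/(d-1)}$, with $\gamma$ depending only on $d$. ∎

### A.2. Proofs for Section 5

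**Proof of Corollary 1.** On a compact interval, a convex non-decreasing $\psi$ is a uniform limit of its piecewise affine interpolants. These have the form $a+\sum_jw_j(t-t_j)_+$ with $w_j\ge0$. By induction on the layers, a general ICNN with $k$ layers is a uniform limit on $B$ of elements of $\mathcal I_k$.

A maximum of $p$ inputs takes $\lceil\log_2p\rceil$ layers of pairwise maxima. Up to an additive constant, $\log\sum_ie^{t_i}$ equals $\mathbb E\max_i(t_i+\Gamma_i)$ for independent standard Gumbel variables $\Gamma_i$. Approximating the $\Gamma_i$ in $L^1$ by finitely valued variables shows that this is a uniform limit of finite mixtures of maxima. The same induction proves the second claim. ∎

**Proof of Corollary 2.** A balanced tree of convex hulls gives depth at most $\lceil\log_2N\rceil$. Conversely, by Lemma 1 there is a polytope $P\subset\mathbb R^3$ with at most $N$ vertices such that $\|h_P(\cdot,-1)-f^*\|\le9/N$. If $P$ has depth $k$, then $h_P(\cdot,-1)\in\mathcal M_k$. Lemma 7 gives $c\,2^{-Ck}\le9/N$. ∎

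**Proof of Corollary 3.** By backward induction, the indirect utility of a protocol with $k$ questions lies in $\mathcal M_k$. With $\mathbf 1=(1,1)$, let
$$
U(x)=\tfrac12\,\mathbf 1\cdot x+\tfrac14\big(f^*(2x-\mathbf 1)-f^*(-\mathbf 1)\big).
$$
This function is convex, vanishes at $0$, and has subgradients in $[0,1]^2$. Allocating a subgradient $a(x)$ at price $a(x)\cdot x-U(x)$ is therefore incentive-compatible and individually rational. Apply Lemma 7 on the disc inscribed in $[0,1]^2$. ∎

### A.3. Proofs for Section 6

**Proof of Lemma 1.** Put $\eta=6N^{-1/d}$. If $\eta\ge2$, the constant $f(0)$ suffices. Otherwise, choose a subgradient $p(x)$ at each interior point $x$ of $B$. The points $x+p(x)$ lie in $2B$, so a maximal $\eta$-separated subset of them has at most $(1+4/\eta)^d\le N$ elements. For each $x$, some selected $y$ satisfies $|x+p(x)-y-p(y)|\le\eta$. Since $a\cdot b\le|a+b|^2/4$,
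$$
0\le f(x)-f(y)-p(y)\cdot(x-y)\le(p(x)-p(y))\cdot(x-y)\le\eta^2/4.
$$
Take the maximum of the supporting affine functions at the selected points. The bound extends to the boundary by continuity. ∎

**Proof of Lemma 2.** The points $\pm16x$ lie in $\Delta$. Concavity and non-negativity, applied to $x=\frac{15}{16}\cdot0+\frac1{16}(16x)$ and $0=\frac{16}{17}x+\frac1{17}(-16x)$, give the two inequalities. The ball of radius $15/(16d)$ around $x$ lies in $\Delta$. Hence a supergradient $p$ at $x$ satisfies $0\le G(x)-15|p|/(16d)$, so $|p|\le\frac{17}{15}d\,G(0)$. ∎

**Proof of Lemma 3.** Put $\lambda=\sigma(g)\ge L(g)>0$, $\ell=\bar g-\lambda$, and
$$
H=\ell+d\lambda T-g.
$$
On $\Delta_i$, the function $H$ is concave and vanishes at the vertices. So it is non-negative there, and $H(y_i)=e_i(g)<\lambda/(2(d+1)^3)$. For each $x\in\Delta_i$ there is $x'\in\Delta_i$ with $y_i=\frac1{d+1}x+\frac d{d+1}x'$. Thus $H(x)\le(d+1)H(y_i)$, and
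$$
0\le H\le\frac{\lambda}{2(d+1)^2}\quad\text{on }\Delta. \tag{3}
$$

*Part 1.* Let $x(t)=y_i+tw$. For $0\le t\le1/d$ and $j\ne i$,
$$
v_i\cdot x(t)\le\frac1{d+1},\qquad v_j\cdot x(t)\le-\frac1{d(d+1)}+\frac1d=\frac1{d+1}.
$$
Hence $T(x(1/d))\le T(x(0))=1/(d+1)$. The ray leaves $\Delta$ at a time $t^*\in(1/d,2]$, where $T(x(t^*))=1/d$. Put $\mu=1/(dt^*)\in[\frac1{2d},1)$, and define
$$
E(u)=(1-\mu)u(x(0))+\mu u(x(t^*))-u(x(1/d)).
$$
This functional vanishes if $u$ is affine on the segment. The estimates above give $E(T)\ge\mu/(d(d+1))$. By (3),
$$
E(g)=d\lambda E(T)-E(H)\ge\frac{\lambda}{2d(d+1)}-\frac{\lambda}{2(d+1)^2}>0.
$$

*Part 2.* Let $|q|<\lambda/2$. The convex function $g(x)-\ell(x)-q\cdot x$ vanishes at $0$. On the boundary of $\Delta$ it equals $\lambda-H(x)-q\cdot x$, which is positive by (3). By convexity it is also positive outside $\Delta$. So its minimum is attained, and only in the interior of $\Delta$. Take the ball centered at $\nabla\ell$. ∎

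**Proof of Lemma 4.** *Part 1.* For each site with $L_z(g)>0$, Lemma 3 gives an open ball of slopes $p$, of radius $L_z(g)/(2\delta)$, for which $g(x)-p\cdot x$ is minimized in $z+\delta\Delta$ and nowhere else. The sets $z+\delta\Delta$ are disjoint, so these balls are disjoint.

Each such slope is a subgradient of $g$ at a point of $B_0$. By Lemma 2 applied to $\bar g-g$, it lies within $2d\sigma(g)$ of $\nabla\bar g$. Comparing volumes gives
$$
\sum_{z\in Z}\big(L_z(g)_+\big)^d\le\big(4d\delta\,\sigma(g)\big)^d.
$$
Hölder's inequality proves the claim.

*Part 2.* Let $z\in Y'$. Then $g_+\ge g$, with equality at all points where $L_z$ has a positive coefficient. Hence $L_z(g_+)\le L_z(g)$.

Now fix $i$. Suppose two distinct sites $z,z'$ have $L_z(g_+)>0$ and $L_{z'}(g_+)>0$, and that $g\le0$ at both $z+\delta y_i$ and $z'+\delta y_i$. By convexity, $g_+$ vanishes on the segment joining these points, which has length at least $4\delta$. Exchanging the sites if necessary, assume $v_i\cdot(z'-z)\le0$. This contradicts part 1 of Lemma 3 for the function $g_+(z+\delta\,\cdot)$.

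Therefore at most $d+1$ sites in $Y\setminus Y'$ have $L_z(g_+)>0$. Part 1 bounds their total contribution by $4d\delta(d+1)\sigma(g_+)$. ∎

**Proof of Lemma 5.** *Step 1: a measure of size.* Put $S_\emptyset=0$. For non-empty $Y\subseteq Z$, define the linear functional
$$
S_Y(u)=|Y|^{-3/4}\sum_{z\in Y}(\bar u-u)(z+\delta y_0).
$$
For convex $u$, Lemma 2 gives
$$
\tfrac{15}{16}|Y|^{1/4}\sigma(u)\le S_Y(u)\le\tfrac{17}{16}|Y|^{1/4}\sigma(u). \tag{4}
$$
Moreover, $S_Y(u)$ is non-decreasing in $Y$. Indeed, if $|Y|=n\ge2$, then by Lemma 2 deleting one site multiplies the sum by at most
$$
1-\frac{15}{17n}\le1-\frac7{8n}\le\Big(1-\frac1n\Big)\Big(1+\frac1{4n}\Big)\le\Big(1-\frac1n\Big)^{3/4}.
$$
Let $Y'$ be the set associated with $u$ and $Y$ in Lemma 4. Then $u=u_+$ at $z+\delta y_0$ for $z\in Y'$, and $\bar u\le\overline{u_+}$ on $\Delta$. Hence
$$
S_{Y'}(u)\le S_{Y'}(u_+)\le S_Y(u_+). \tag{5}
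$$

*Step 2: induction on depth.* Put $m=((d+1)k)^{d/(d-1)}$ and $A=5d\delta\,m^{-1/4}$. I claim that for all $j\ge0$, $u\in\mathcal I_j$ and $Y\subseteq Z$,
$$
\Phi_Y(u)\le A\big(m^{1-1/d}+(d+1)j\big)S_Y(u). \tag{6}
$$
If $|Y|\le m$, this holds for every convex $u$. Indeed, part 1 of Lemma 4 and (4) give
$$
\Phi_Y(u)\le5d\delta|Y|^{3/4-1/d}S_Y(u)\le Am^{1-1/d}S_Y(u).
$$
For $j=0$, both sides of (6) vanish.

Assume (6) for $j$ and all $Y$. Let $u\in\mathcal I_j$ and $|Y|>m$. By (4), $4d\delta\,\sigma(u_+)\le AS_Y(u_+)$. Part 2 of Lemma 4, the induction hypothesis and (5) now yield
$$
\Phi_Y(u_+)\le\Phi_{Y'}(u)+(d+1)AS_Y(u_+)\le A\big(m^{1-1/d}+(d+1)(j+1)\big)S_Y(u_+).
$$
Every element of $\mathcal I_{j+1}$ is a sum of such functions $u_+$ and an element of $\mathcal I_j$. Since $\Phi_Y$ is subadditive and $S_Y$ is linear, (6) holds for $j+1$.

*Step 3: conclusion.* Apply (6) with $j=k$, $u=g$ and $Y=Z$. By (4) and $\sigma(g)\le2$,
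$$
\theta\delta^2N\le22\,d\delta\,m^{1-1/d}(N/m)^{1/4}.
$$
Since $\delta N=N^{1-1/d}/(80d)$, this says $(N/m)^{3/4-1/d}\le1760d^2/\theta$. The exponent is at least $1/4$ and the right side exceeds one. Hence $N/m\le(1760d^2/\theta)^4$. ∎

**Proof of Lemma 6.** Let $f=\sum_ju_j\in\mathcal F_{k+1}$, where each $u_j$ is a maximum of two elements of $\mathcal M_k$. Write
$$
f=\bar f+\sum_j(u_j-\bar u_j).
$$
Each term, including $\bar f$, is a maximum of two elements of $\mathcal M_k$ and is non-positive on $\Delta$. By Lemma 2, a term that vanishes at $0$ vanishes on $B_0$. Hence, on $B_0$, $f$ is a convex combination of the zero function and of functions $u=\max\{g,h\}$ with $g,h\in\mathcal M_k$, $u\le0$ on $\Delta$, and $u(0)=-1$.

If $g(x)=u(x)$ for some $x\in B_0$, then two applications of Lemma 2 give $-g(0)\le-\frac{16}{15}u(x)\le\frac{17}{15}$. Thus $g\in2\mathcal F_k$. The same holds for $h$. If one of $g,h$ never attains the maximum on $B_0$, replace it by the other. Finally, $0\in\mathcal F_k$. ∎

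**Proof of Lemma 7.** Here $\rho=1/32$.

*Step 1: a self-similar function.* Put $\tau=2^{-15}$. The disc $\frac18B$ contains a $3\tau$-separated set of $J\ge(24\tau)^{-2}\ge32/\tau$ points. Perturb them to points $z_1,\dots,z_J\in\frac14B$ with pairwise distances greater than $2\tau$ and no three collinear. Define the convex function
$$
F(x)=\max\Big\{|x|,\ \max_j\big(\tfrac12+z_j\cdot x-\tfrac12|z_j|^2+\tau|x-z_j|\big)\Big\}.
$$
For $|x|\ge1$, the term $|x|$ is strictly largest. At $x=z_j$, the $j$th term exceeds $|x|$. It also exceeds the $l$th term, for $l\ne j$, by $\frac12|z_j-z_l|^2-\tau|z_j-z_l|>0$. So one can fix $r>0$ such that:

- the discs $z_j+2rB$ are disjoint and lie in $\frac12B$;
- $F(x)-\tau|x-z_j|$ is affine on $z_j+2rB$;
- no line meets three of the discs $z_j+2rB$.

Let $X$ be the set of convex functions on $\mathbb R^2$ that equal $|x|$ for $|x|\ge1$. Its elements lie between $|x|$ and $\max\{|x|,1\}$ and are therefore 1-Lipschitz. The set $X$ is complete in the uniform metric. For $\varphi\in X$, put
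$$
(\Psi\varphi)(x)=F(x)+\tau\sum_j\Big(r\varphi\Big(\frac{x-z_j}r\Big)-|x-z_j|\Big).
$$
This function equals $F$ outside the discs $z_j+rB$. On $z_j+2rB$ it is an affine function plus $\tau r\varphi((x-z_j)/r)$. It is thus locally convex, and hence convex. So $\Psi$ maps $X$ into itself and is a contraction with factor $\tau r$.

Let $\varphi$ be its fixed point and set $f^*(x)=\rho\,\varphi(x/\rho)$. Since $\varphi(x)=|x|$ near the unit circle, $f^*$ is not affine on $B_0$.

*Step 2: a seminorm.* The **children** of a disc $x+aB$ are the $J$ discs $x+az_j+arB$. Let $\mathcal D_0=\{B_0\}$, and let $\mathcal D_{n+1}$ consist of the children of the discs in $\mathcal D_n$. For a continuous function $u$ and a disc $D$ of radius $a$, define
$$
\kappa_D(u)=\frac1a\min_{\ell\text{ affine}}\|u-\ell\|_D,\qquad
\zeta_D(u)=\begin{cases}\|u\|_D/a&\text{if }u\text{ has a zero in }D,\\0&\text{otherwise.}\end{cases}
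$$
Put $\kappa_0=\kappa_{B_0}(f^*)\in(0,1]$. By self-similarity,
$$
\kappa_D(f^*)=\tau^n\kappa_0\quad\text{for }D\in\mathcal D_n. \tag{7}
$$
Fix an integer $m\ge0$ and define
$$
W(u)=\sum_{n=0}^m16^{-n}\sum_{D\in\mathcal D_n}\kappa_D(u),\qquad V(u)=\sum_{n=0}^m16^{-n}\sum_{D\in\mathcal D_n}\zeta_D(u).
$$
Then $W$ is a seminorm that vanishes on affine functions and depends only on values in $B_0$.

*Step 3: absolute values.* I claim that every disc $D$ satisfies
$$
\sum_{D'\text{ child of }D}\zeta_{D'}(u)\le8\,\zeta_D(u)+\frac{4J}r\,\kappa_D(u). \tag{8}
$$
By scaling, assume $D$ has radius one. Assume also that $u$ has a zero in $D$, since otherwise the left side vanishes. Let $\ell$ attain $\kappa=\kappa_D(u)$, and put $s=|\nabla\ell|$. Then $s\le\|\ell\|_D\le\zeta_D(u)+\kappa$. If a child $D'$ contains a zero $x$ of $u$, then $|\ell(x)|\le\kappa$, and so
$$
\zeta_{D'}(u)\le2\kappa/r+2s.
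$$
If $\kappa\ge rs$, each child contributes at most $4\kappa/r$, and (8) follows. If $\kappa<rs$, each zero of $u$ in $D$ lies within distance $r$ of the line $\{\ell=0\}$. By the choice of $r$, at most two children contain a zero. Each contributes at most $4s$, so the sum is at most $8\zeta_D(u)+8\kappa$. This proves (8).

Summing (8) with the weights $16^{-(n+1)}$ gives
$$
V(u)\le32\|u\|_{B_0}+\tfrac12V(u)+\frac J{4r}W(u).
$$
If $u$ has no zero in $D$, then $\kappa_D(|u|)=\kappa_D(u)$. Otherwise, $\kappa_D(|u|)\le\zeta_D(u)$. Therefore
$$
W(|u|)\le W(u)+V(u)\le\Big(1+\frac J{2r}\Big)W(u)+64\|u\|_{B_0}. \tag{9}
$$

*Step 4: the lower bound.* Let $w_k=\sup_{g\in\mathcal F_k}W(g)$, so that $w_0=0$. If $g,h\in2\mathcal F_k$, Lemma 2 gives $\|g-h\|_{B_0}\le17/8$. Lemma 6, the identity $\max\{g,h\}=\frac12(g+h+|g-h|)$ and (9) yield
$$
w_{k+1}\le(4+J/r)\,w_k+68.
$$
Thus $w_k\le\Lambda^k$ for the absolute constant $\Lambda=72+J/r$, whatever the value of $m$.

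Suppose $g\in\mathcal M_k$ and $\|g-f^*\|\le\frac12\rho\kappa_0(\tau r)^m$. Then $(g-2)/4\in\mathcal F_k$, so $W(g)\le4\Lambda^k$. On the other hand, (7) gives $\kappa_D(g)\ge\frac12\tau^m\kappa_0$ on each of the $J^m$ discs in $\mathcal D_m$. Hence
$$
W(g)\ge\tfrac12\kappa_0(J\tau/16)^m\ge2^{m-1}\kappa_0.
$$
Choose the least $m$ with $2^{m-1}\kappa_0>4\Lambda^k$. Then no such $g$ exists, and $m\le C(k+1)$. It follows that $\operatorname{dist}(f^*,\mathcal M_k)\ge\frac12\rho\kappa_0(\tau r)^m\ge c\,2^{-Ck}$. ∎
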